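\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Pvar}{P^w_{\mathrm{var}}}

\begin{document}

\title[Variational principle for weighted pressure]{A direct proof of the variational principle for weighted topological pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsukamoto (2021) defined the weighted topological pressure of a factor map in terms of open covers,
and proved a variational principle for it by means of zero dimensional principal extensions.
We give a short, self-contained proof of this theorem in its full generality.
No extension is constructed.
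An elementary ball growing argument allows Misiurewicz's method to be applied directly to the given systems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted topological entropy and pressure}

This paper gives an elementary proof of the variational principle of Tsukamoto \cite{Tsukamoto}.
We recall the background here and outline the proof in \S\ref{subsection: new proof}.

By a \textbf{dynamical system} $(X,T)$ we mean a continuous self-map $T$ of a non-empty compact metrizable space $X$.
We write $\mathscr{M}^T(X)$ for its set of invariant Borel probability measures,
and $h_\mu(T)$ for the Kolmogorov--Sinai entropy of $\mu\in\mathscr{M}^T(X)$.
A \textbf{factor map} $\pi:(X,T)\to(Y,S)$ is a continuous surjection satisfying $\pi\circ T=S\circ\pi$.

The classical variational principle \cite[Theorem 9.10]{Walters} identifies the topological pressure of a continuous function $f$
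with the supremum of $h_\mu(T)+\int f\,d\mu$.
In the dimension theory of self-affine carpets \cite{Bedford, McMullen}, the role of $h_\mu(T)$ is played by a weighted sum
\[ w h_\mu(T)+(1-w)h_{\pi_*\mu}(S), \qquad 0\leq w\leq 1. \]
Feng--Huang \cite{Feng--Huang} proved a variational principle for such sums,
with a pressure modelled on Hausdorff dimension.
Tsukamoto \cite{Tsukamoto} found a second definition, modelled on covering numbers, which obeys the same principle.
For $f\equiv 0$, one covers $Y$ by sets $V_i$ that are small in a Bowen metric,
counts the small sets needed to cover each $\pi^{-1}(V_i)$, and adds up the $w$-th powers of these counts.
For subshifts this goes back to Barral--Feng \cite{Barral--Feng}.

Tsukamoto's theorem has since been extended to sequences of factor maps by Alibabaei \cite{Alibabaei},
to amenable group actions by Yang--Chen--Yang--Yang \cite{YCYY}, and to a relative setting by Yin \cite{Yin}.
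The proofs known to us follow the strategy of \cite{Tsukamoto}.
They construct the required measures for zero dimensional systems,
and reduce the general case to this one by the theorem that every system has a zero dimensional principal extension
\cite{Downarowicz, Downarowicz--Huczek}.

\subsection{New proof} \label{subsection: new proof}

Misiurewicz's proof of the classical principle \cite{Misiurewicz} puts a measure on a \textit{separated} set,
so that every fine partition has large entropy.
In the weighted case we need separated points in $X$, arranged in groups whose images in $Y$ are also far from each other.
But the members of a cover $\{V_i\}$ overlap, and shrinking them could destroy most of the pressure of $\pi^{-1}(V_i)$.
Zero dimensionality removes this difficulty by providing clopen partitions.

We use the pigeonhole principle instead.
At time $N$ and a fixed scale, the pressures of any two non-empty sets differ by a factor of at most $e^{CN}$, where $C$ does not depend on $N$.
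So among $L+1$ concentric balls in $Y$ there are two consecutive ones such that passing from the smaller to the larger
multiplies the pressure of the preimage by at most $e^{CN/L}$.
We put the larger ball into the cover, put the measure over the smaller one, and repeat in the remaining part of $Y$.
The smaller sets are then far from each other, and the loss $C/L$ in the growth rate is as small as we like.

This step (Lemma \ref{lemma: ball growing}) replaces the existence theorem for principal extensions,
the theorem that they preserve entropy, the fiber products, and the lemmas comparing weighted pressures of different systems.
We also shorten the opposite inequality.
We estimate the entropies of $X$ and $Y$ separately,
so the nested partitions, overlap counting and amplification trick of \cite[\S 4]{Tsukamoto} are not needed.
Only basic facts about entropy and weak$^*$ convergence are assumed. Even the classical variational principle is not used.

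The individual tools have known origins.
Ball growing is a standard device in graph algorithms, due to Awerbuch \cite{Awerbuch}
(see also \cite{Awerbuch--Peleg, Leighton--Rao}).
The two lemmas in \S\ref{section: entropy} are versions of standard arguments from \cite{Misiurewicz} and \cite[Chapter 8]{Walters}.
Lemma \ref{lemma: calculus} condenses two computations in \cite[\S 4, \S 6]{Tsukamoto},
and its optimal weights are of the kind used by McMullen \cite{McMullen}.
What is new, to our knowledge, is the application of ball growing to the pressure of preimages,
and the direct proof that results.

\section{Weighted topological pressure}

Throughout the paper we fix a factor map $\pi:(X,T)\to(Y,S)$, a continuous function $f:X\to\mathbb{R}$,
a number $0\leq w\leq 1$, and metrics $d$ on $X$ and $d'$ on $Y$. For $N\geq 1$ put
\[ d_N(x,x')=\max_{0\leq n<N} d(T^nx,T^nx'), \qquad \mathbb{S}_Nf=\sum_{n=0}^{N-1}f\circ T^n, \]
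and define $d'_N$ on $Y$ in the same way. For non-empty $\Omega\subset X$ and $\varepsilon>0$ let
\[ P(\Omega,f,N,\varepsilon)=\inf\sum_j \exp\Bigl(\sup_{U_j}\mathbb{S}_Nf\Bigr), \]
where $\{U_j\}$ ranges over the finite families of non-empty open subsets of $X$ that cover $\Omega$ and satisfy
$\diam(U_j,d_N)<\varepsilon$. Let
\[ P^w(\pi,f,N,\varepsilon)=\inf\sum_i P\bigl(\pi^{-1}(V_i),f,N,\varepsilon\bigr)^w, \]
where $\{V_i\}$ ranges over the finite covers of $Y$ by non-empty open sets with $\diam(V_i,d'_N)<\varepsilon$.
(Allowing empty sets, as in \cite{Tsukamoto}, changes neither infimum.)
The \textbf{$w$-weighted topological pressure} is
\[ P^w(\pi,T,f)=\lim_{\varepsilon\to0}\lim_{N\to\infty}\frac{\log P^w(\pi,f,N,\varepsilon)}{N}. \]
The inner limit exists by sub-multiplicativity (use the sets $V\cap S^{-N}V'$ and $U\cap T^{-N}U'$),
and it does not decrease when $\varepsilon$ decreases.
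With the convention $0\cdot\infty=0$, put
\[ \Pvar(\pi,T,f)=\sup_{\mu\in\mathscr{M}^T(X)}\left(wh_\mu(T)+(1-w)h_{\pi_*\mu}(S)+w\int_X f\,d\mu\right). \]

\begin{theorem}[Tsukamoto {\cite[Theorem 2.1]{Tsukamoto}}] \label{theorem: main}
For every factor map $\pi$, every continuous $f$ and every $0\leq w\leq 1$,
\[ P^w(\pi,T,f)=\Pvar(\pi,T,f). \]
\end{theorem}

The maps need not be invertible, and the entropies may be infinite.
The case $f\equiv0$ is the variational principle for weighted topological entropy \cite[Theorem 1.3]{Tsukamoto}.

Both halves of the proof use the following finite version of the theorem.
For a probability vector $p$, let $H(p)$ be its Shannon entropy.

\begin{lemma} \label{lemma: calculus}
Let $a_{ij}>0$ for $1\leq i\leq n$ and $1\leq j\leq m_i$. Put $Z_i=\sum_j a_{ij}$ and $Z=\sum_i Z_i^w$.
For every probability vector $p=(p_{ij})$, with marginal $\bar p_i=\sum_j p_{ij}$,
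\[ wH(p)+(1-w)H(\bar p)+w\sum_{i,j}p_{ij}\log a_{ij}\leq\log Z. \]
Equality holds for the probability vector $q_{ij}=Z_i^{w-1}a_{ij}/Z$.
\end{lemma}

\begin{proof}
We have $\bar q_i=Z_i^w/Z$, and hence $w\log a_{ij}=\log Z+w\log q_{ij}+(1-w)\log\bar q_i$.
So the left-hand side equals
\[ \log Z+w\sum_{p_{ij}>0}p_{ij}\log\frac{q_{ij}}{p_{ij}}+(1-w)\sum_{\bar p_i>0}\bar p_i\log\frac{\bar q_i}{\bar p_i}. \]
Both sums are nonpositive because $\log t\leq t-1$, and both vanish if $p=q$.
\end{proof}

\section{Kolmogorov--Sinai entropy} \label{section: entropy}

This section concerns a single system. We will apply it to both $(X,T)$ and $(Y,S)$.

All partitions are finite and Borel.
For a probability measure $\sigma$ and a partition $\mathscr{A}$, put
$H_\sigma(\mathscr{A})=-\sum_{A\in\mathscr{A}}\sigma(A)\log\sigma(A)$ and
$\mathscr{A}^N=\bigvee_{n=0}^{N-1}T^{-n}\mathscr{A}$.
The quantity $H_\sigma(\mathscr{A})$ is monotone under refinement, subadditive under joins, concave in $\sigma$,
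and at most $\log|\mathscr{A}|$. For $\mu\in\mathscr{M}^T(X)$,
\[ h_\mu(T,\mathscr{A})=\lim_{N\to\infty}\frac{H_\mu(\mathscr{A}^N)}{N}=\inf_{N\geq 1}\frac{H_\mu(\mathscr{A}^N)}{N},
\qquad h_\mu(T)=\sup_{\mathscr{A}}h_\mu(T,\mathscr{A}). \]
These facts are in \cite[Chapters 4 and 8]{Walters}.

For a probability measure $\sigma$ on $X$, not necessarily invariant, consider the $\varepsilon$-entropy
\[ H_\sigma(N,\varepsilon)=\inf\bigl\{H_\sigma(\mathscr{P}) \bigm|
\text{$\mathscr{P}$ is a partition into sets of $d_N$-diameter less than $\varepsilon$}\bigr\}. \]
For measures on $Y$ we use the same notation, with $d'_N$ in place of $d_N$.

\begin{lemma} \label{lemma: lower}
Let $\mu\in\mathscr{M}^T(X)$ and $c<h_\mu(T)$.
For all sufficiently small $\varepsilon>0$, we have $H_\mu(N,\varepsilon)\geq cN$ for every $N\geq1$.
\end{lemma}

\begin{proof}
Choose $\mathscr{A}=\{A_1,\dots,A_\alpha\}$ with $h_\mu(T,\mathscr{A})>c$.
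By regularity of $\mu$, there are compact sets $C_a\subset A_a$ so close to $A_a$ in measure that the partition
\[ \mathscr{E}=\{C_1\cup\dots\cup C_\alpha,\ A_1\setminus C_1,\ \dots,\ A_\alpha\setminus C_\alpha\} \]
has $H_\mu(\mathscr{E})<h_\mu(T,\mathscr{A})-c$.
Let $\varepsilon$ be smaller than all distances between different sets $C_a$.
Then two $\varepsilon$-close points in the same member of $\mathscr{E}$ lie in the same member of $\mathscr{A}$.
Hence, if $\mathscr{P}$ is a partition into sets of $d_N$-diameter less than $\varepsilon$,
then $\mathscr{P}\vee\mathscr{E}^N$ refines $\mathscr{A}^N$. Therefore
\[ Nh_\mu(T,\mathscr{A})\leq H_\mu(\mathscr{A}^N)\leq H_\mu(\mathscr{P})+NH_\mu(\mathscr{E}), \]
which gives $H_\mu(\mathscr{P})\geq cN$.
\end{proof}

\begin{lemma}[Misiurewicz's estimate] \label{lemma: upper}
Let $\sigma_N$ $(N\geq1)$ be probability measures on $X$, and put $\mu_N=\frac1N\sum_{n=0}^{N-1}T^n_*\sigma_N$.
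Suppose that $\mu_N\to\mu$ in the weak$^*$ topology along a sequence $N_k\to\infty$.
Then $\mu$ is invariant, and for every $\gamma>0$
\[ \limsup_{k\to\infty}\frac{H_{\sigma_{N_k}}(N_k,\gamma)}{N_k}\leq h_\mu(T). \]
\end{lemma}

\begin{proof}
Invariance follows from $T_*\mu_N-\mu_N=(T^N_*\sigma_N-\sigma_N)/N$.
Cover $X$ by finitely many balls of radius less than $\gamma/2$ with $\mu$-null boundaries, and make them disjoint.
This gives a partition $\mathscr{A}$ into sets of diameter less than $\gamma$ with $\mu$-null boundaries.
In particular $H_{\sigma_N}(N,\gamma)\leq H_{\sigma_N}(\mathscr{A}^N)$.

Fix $M\geq1$. For each $0\leq t<M$, the interval $[0,N)$ is covered by $[0,M)$ together with the intervals $[n,n+M)$
for which $0\leq n<N$ and $n\equiv t \pmod M$. Hence
\[ H_{\sigma_N}(\mathscr{A}^N)\leq M\log|\mathscr{A}|
+\sum_{\substack{0\leq n<N\\ n\equiv t \ (\mathrm{mod}\ M)}}H_{T^n_*\sigma_N}(\mathscr{A}^M). \]
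Summing over $t$, using concavity, and dividing by $MN$, we get
\[ \frac{H_{\sigma_N}(N,\gamma)}{N}\leq\frac{M\log|\mathscr{A}|}{N}+\frac{H_{\mu_N}(\mathscr{A}^M)}{M}. \]
Since $\mu$ is invariant, the members of $\mathscr{A}^M$ also have $\mu$-null boundaries.
So the right-hand side tends to $H_\mu(\mathscr{A}^M)/M$ along $N_k$. Now let $M\to\infty$.
\end{proof}

\section{Proof of $\Pvar(\pi,T,f)\leq P^w(\pi,T,f)$}

\begin{proposition} \label{prop: first half}
For every $\mu\in\mathscr{M}^T(X)$,
\[ wh_\mu(T)+(1-w)h_{\pi_*\mu}(S)+w\int_Xf\,d\mu\leq P^w(\pi,T,f). \]
\end{proposition}

\begin{proof}
Take real numbers $c<h_\mu(T)$ and $c'<h_{\pi_*\mu}(S)$.
By Lemma \ref{lemma: lower}, there is $\varepsilon>0$ with
$H_\mu(N,\varepsilon)\geq cN$ and $H_{\pi_*\mu}(N,\varepsilon)\geq c'N$ for all $N$.

Let $\{V_i\}$ be a cover of $Y$ as in the definition of $P^w(\pi,f,N,\varepsilon)$.
For each $i$, let $\{U_{ij}\}_j$ be a cover of $\pi^{-1}(V_i)$ as in the definition of $P(\pi^{-1}(V_i),f,N,\varepsilon)$.
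The sets
\[ A_i=V_i\setminus\bigcup_{k<i}V_k, \qquad B_{ij}=\bigl(\pi^{-1}(A_i)\cap U_{ij}\bigr)\setminus\bigcup_{l<j}U_{il} \]
form partitions of $Y$ and $X$, into sets of diameter less than $\varepsilon$ for $d'_N$ and $d_N$ respectively.
Put $p_{ij}=\mu(B_{ij})$ and $a_{ij}=\exp(\sup_{U_{ij}}\mathbb{S}_Nf)$. Then $\bar p_i=\pi_*\mu(A_i)$, so
\[ H(p)\geq cN, \qquad H(\bar p)\geq c'N, \qquad
\sum_{i,j}p_{ij}\log a_{ij}\geq\int_X\mathbb{S}_Nf\,d\mu=N\int_Xf\,d\mu. \]
Lemma \ref{lemma: calculus} gives
\[ N\left(wc+(1-w)c'+w\int_Xf\,d\mu\right)\leq\log\sum_i\Bigl(\sum_ja_{ij}\Bigr)^w. \]
The infimum of the right-hand side over all the covers is $\log P^w(\pi,f,N,\varepsilon)$.
Dividing by $N$ and letting $N\to\infty$, we obtain $wc+(1-w)c'+w\int_X f\,d\mu\leq P^w(\pi,T,f)$.
Finally let $c\uparrow h_\mu(T)$ and $c'\uparrow h_{\pi_*\mu}(S)$.
\end{proof}

\section{Ball growing}

The following lemma involves no dynamics.
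It produces a cover whose members contain mutually separated subsets of almost the same ``size'',
for an arbitrary notion of size $\Phi$.

\begin{lemma} \label{lemma: ball growing}
Let $(Y,\rho)$ be a non-empty compact metric space, $\delta>0$, and $L\geq1$ an integer.
Let $\Phi$ be any function from the non-empty open subsets of $Y$ to an interval $[a,b]\subset(0,\infty)$.
Then there are non-empty open sets $W_i\subset V_i$ $(1\leq i\leq n)$ such that
\begin{enumerate}
\item[(1)] $Y=V_1\cup\dots\cup V_n$ and $\diam(V_i,\rho)\leq(4L+2)\delta$ for all $i$;
\item[(2)] $\rho(y,y')>\delta$ whenever $y\in W_i$, $y'\in W_k$ and $i\neq k$;
\item[(3)] $\Phi(V_i)\leq(b/a)^{1/L}\,\Phi(W_i)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $R_1=Y$. Given a non-empty open set $R_i$, pick $y_i\in R_i$ and consider the non-empty open sets
\[ G_l=\{y\in R_i \mid \rho(y,y_i)<(2l+1)\delta\}, \qquad 0\leq l\leq L. \]
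The product of the $L$ ratios $\Phi(G_{l+1})/\Phi(G_l)$ is at most $b/a$.
So for some $0\leq l<L$ the ratio is at most $(b/a)^{1/L}$. For this $l$, put
\[ W_i=G_l, \qquad V_i=G_{l+1}, \qquad R_{i+1}=\{y\in R_i \mid \rho(y,y_i)>(2l+2)\delta\}. \]
Then (3) and the diameter bound hold, and $R_{i+1}$ is open. We continue as long as it is non-empty.

Every point of $R_{i+1}$ is at distance greater than $\delta$ from every point of $W_i$,
and $W_k\subset R_{i+1}$ for $k>i$. This gives (2).
In particular the points $y_i\in W_i$ are $\delta$-separated, so by compactness $R_{n+1}=\emptyset$ for some $n$.
Since $R_i\setminus R_{i+1}\subset V_i$, the sets $V_1,\dots,V_n$ cover $Y$.
\end{proof}

\section{Completion of the proof of the variational principle}

We first construct a measure for each time $N$, at a scale $\gamma$ that does not depend on $N$.

\begin{proposition} \label{prop: measures}
For any $\varepsilon,\eta>0$ there is $\gamma>0$ with the following property.
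For every $N\geq1$ there is a probability measure $\sigma_N$ on $X$ such that
\begin{equation} \label{eq: finite time}
\begin{split}
\log P^w(\pi,f,N,\varepsilon)\leq{}& wH_{\sigma_N}(N,\gamma)+(1-w)H_{\pi_*\sigma_N}(N,\gamma)\\
&+w\int_X\mathbb{S}_Nf\,d\sigma_N+2\eta N.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Cover $X$ by $K$ open sets of $d$-diameter less than $\varepsilon$, and put $\|f\|=\max|f|$.
Choose an integer $L\geq1$ with $\log K+2\|f\|\leq\eta L$, and put $\delta=\varepsilon/(4L+3)$.
By uniform continuity, there is $0<\gamma\leq\delta$ such that
\begin{equation} \label{eq: gamma}
d(x,x')<\gamma\quad\Longrightarrow\quad d'(\pi(x),\pi(x'))<\delta \ \text{ and } \ |f(x)-f(x')|<\eta.
\end{equation}

Fix $N$. For non-empty open $V\subset Y$ put $\Phi(V)=P(\pi^{-1}(V),f,N,\varepsilon)$.
The set $\pi^{-1}(V)$ is non-empty, and $X$ is covered by at most $K^N$ open sets of $d_N$-diameter less than $\varepsilon$. Hence
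\[ e^{-N\|f\|}\leq\Phi(V)\leq K^Ne^{N\|f\|}. \]
Apply Lemma \ref{lemma: ball growing} to $(Y,d'_N)$.
We obtain open sets $W_i\subset V_i$ such that $\{V_i\}$ covers $Y$, $\diam(V_i,d'_N)<\varepsilon$,
the sets $W_i$ are mutually $\delta$-separated for $d'_N$, and $\Phi(V_i)\leq e^{\eta N}\Phi(W_i)$.

For each $i$, let $\{x_{ij}\}_j$ be a maximal subset of $\pi^{-1}(W_i)$ whose points have mutual $d_N$-distances at least $\gamma$.
It is finite and non-empty.
Put $a_{ij}=\exp(\mathbb{S}_Nf(x_{ij}))$, and define $Z_i$, $Z$ and $q_{ij}$ as in Lemma \ref{lemma: calculus}.
By maximality, the open $d_N$-balls of radius $\gamma$ around the points $x_{ij}$ cover $\pi^{-1}(W_i)$.
Their diameters are at most $2\gamma<\varepsilon$, and by \eqref{eq: gamma} we have
$\mathbb{S}_Nf\leq\log a_{ij}+\eta N$ on the ball around $x_{ij}$.
So $\Phi(W_i)\leq e^{\eta N}Z_i$, and therefore
\begin{equation} \label{eq: Z}
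P^w(\pi,f,N,\varepsilon)\leq\sum_i\Phi(V_i)^w\leq e^{2\eta N}\sum_iZ_i^w=e^{2\eta N}Z.
\end{equation}

Let $\sigma_N$ be the probability measure that gives mass $q_{ij}$ to the point $x_{ij}$.
By \eqref{eq: gamma} and the separation of the sets $W_i$, points $x_{ij}$ with different indices $i$
are also at $d_N$-distance at least $\gamma$.
Thus a set of $d_N$-diameter less than $\gamma$ contains at most one of all these points, and so
\[ H_{\sigma_N}(N,\gamma)=H(q). \]
The measure $\pi_*\sigma_N$ is carried by $\bigcup_iW_i$ and gives mass $\bar q_i$ to $W_i$.
A set of $d'_N$-diameter less than $\gamma$ meets at most one $W_i$.
Hence any partition of $Y$ into such sets refines $\{W_i\}$ modulo null sets, and so
\[ H_{\pi_*\sigma_N}(N,\gamma)\geq H(\bar q). \]
Finally $\int_X\mathbb{S}_Nf\,d\sigma_N=\sum_{i,j}q_{ij}\log a_{ij}$.
The equality case of Lemma \ref{lemma: calculus} now gives
\[ \log Z\leq wH_{\sigma_N}(N,\gamma)+(1-w)H_{\pi_*\sigma_N}(N,\gamma)+w\int_X\mathbb{S}_Nf\,d\sigma_N. \]
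Together with \eqref{eq: Z}, this proves \eqref{eq: finite time}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
By Proposition \ref{prop: first half}, it remains to show $P^w(\pi,T,f)\leq\Pvar(\pi,T,f)$.
Given $\varepsilon,\eta>0$, take $\gamma$ and $\sigma_N$ from Proposition \ref{prop: measures}.
By weak$^*$ compactness, the averages $\mu_N=\frac1N\sum_{n=0}^{N-1}T^n_*\sigma_N$ converge
to a probability measure $\mu$ along some sequence $N_k\to\infty$. Along this sequence,
\[ \frac1N\sum_{n=0}^{N-1}S^n_*\pi_*\sigma_N=\pi_*\mu_N\to\pi_*\mu, \qquad
\frac1N\int_X\mathbb{S}_Nf\,d\sigma_N=\int_Xf\,d\mu_N\to\int_Xf\,d\mu. \]
Divide \eqref{eq: finite time} by $N=N_k$, and apply Lemma \ref{lemma: upper} to $\sigma_N$ on $X$ and to $\pi_*\sigma_N$ on $Y$.
We find that $\mu\in\mathscr{M}^T(X)$ and
\begin{align*}
\lim_{N\to\infty}\frac{\log P^w(\pi,f,N,\varepsilon)}{N}
&\leq wh_\mu(T)+(1-w)h_{\pi_*\mu}(S)+w\int_Xf\,d\mu+2\eta\\
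&\leq\Pvar(\pi,T,f)+2\eta.
\end{align*}
Letting $\eta\to0$ and then $\varepsilon\to0$ completes the proof.
\end{proof}

\end{document}
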